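\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Minima of potentials for sharp codes]{Minima of discrete potentials for the sharp codes of generalized quadrangles, and polarization bounds of all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minima of discrete potentials have been found for all known sharp codes except the infinite family arising from generalized quadrangles of order $(q,q^2)$. We treat this family for even $q$, where the universal lower bound for polarization cannot be attained. For the classical quadrangles with large $q$, we prove that the minimum points correspond exactly to the relative hemisystems. This holds for the logarithmic potential, for the Riesz potentials with $0<s\le 2\sqrt n$, where $n$ is the dimension, and for each fixed absolutely monotone potential of degree greater than three. For every even $q$ and every potential with $h^{(4)}\ge0$ we improve the universal bound. We also extend the Skip 1--Add 2 bound to an optimal Skip 1--Add $2j$ bound for every $j$. Finally, for the sharp codes of $E_8$ and the Leech lattice, we replace the three known derivative conditions by the single condition $h^{(\tau+1)}\ge0$.
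\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a finite subset of the unit sphere $\Sp\subset\mathbb R^n$, $n\ge3$. A \emph{potential} is a function $h:[-1,1]\to(-\infty,\infty]$ that is continuous in the extended sense and finite on $[-1,1)$. Any derivative on which we impose a condition is assumed continuous on $(-1,1)$. Put
\[
U_h(x,C):=\sum_{y\in C}h(x\cdot y),\qquad \mathcal Q_h(C):=\min_{x\in\Sp}U_h(x,C).
\]
Let $P_i^{(n)}$ be the Gegenbauer polynomials, orthogonal for the probability measure $\mu_n$ proportional to $(1-t^2)^{(n-3)/2}dt$. For $T\subset\mathbb N$, let $\mathcal P_T$ be the span of the $P_i^{(n)}$ with $i\in T\cup\{0\}$. The code $C$ is a \emph{$T$-design} if
\begin{equation}\label{design}
U_f(x,C)=|C|\int f\,d\mu_n\qquad(x\in\Sp,\ f\in\mathcal P_T),
\end{equation}
and a \emph{$\tau$-design} if this holds for $T=\{1,\dots,\tau\}$. A \emph{sharp code} is a $(2k-1)$-design with $k$ inner products between distinct points. We recall two polarization universal lower bounds (PULB).

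\begin{theorem}[\cite{BDHSS-P,BDHSS,BBDHSS}; see also \cite{Bor1,Bor2}]\label{known}
\ 
\begin{itemize}
\item[(i)] (First level.) If $C$ is a $(2k-1)$-design and $h^{(2k)}\ge0$, then $\mathcal Q_h(C)/|C|$ is at least the value on $h$ of the $k$-point Gauss quadrature for $\mu_n$.
\item[(ii)] (Second level.) Let $T^k:=\{1,\dots,2k+2\}\setminus\{2k\}$. There is a symmetric quadrature with $k+1$ nodes $\beta_i$ and positive weights $\gamma_i$, exact on $\mathcal P_{T^k}$, such that every $T^k$-design satisfies
\begin{equation}\label{second}
\mathcal Q_h(C)\ge |C|\sum_{i=1}^{k+1}\gamma_ih(\beta_i)
\end{equation}
whenever $h^{(2k)},h^{(2k+1)},h^{(2k+2)}\ge0$.
\end{itemize}
\end{theorem}

Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS} proved that the known sharp codes, apart from one infinite family, attain one of these bounds or the analogue of (i) for even strength. Their minimum points are therefore \emph{universal}, that is, the same for all absolutely monotone $h$. The icosahedron and the codes of $E_8$ and the Leech lattice require the second level. Borodachov \cite{Bor1} independently treated the icosahedron, the dodecahedron and $E_8$, under the same three derivative conditions. The complete sets of minima are described in \cite{BBDHSS}.

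The exceptional family comes from generalized quadrangles of order $(q,q^2)$, and it is left open for $q\ge4$ in both \cite{BDHSS} and \cite{BBDHSS}. For odd $q$, the known hemisystems settle the classical quadrangles at once (Subsection \ref{hemi}). The difficulty lies in even $q$, where the first level is not attained and the code is only a $3$-design.

Our main result, Theorem \ref{main}, determines the minimum and all minimum points for the classical quadrangles with large even $q$, for a class of potentials that widens as $q$ grows. In particular, every fixed absolutely monotone potential is now settled for all but finitely many members of the classical family. The proof does not use a polynomial lying below $h$ alone. It combines the spectrum of the quadrangle with the fact that a line has an odd number of points. We do \emph{not} prove that these minima are universal: steep potentials and small even $q$ are covered only by the two-sided estimate of Theorem \ref{twosided}.

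Section \ref{prel} collects the facts on quadrangles, and Section \ref{even} proves the two theorems just mentioned. Section \ref{levels} constructs optimal bounds of every level, of which the two parts of Theorem \ref{known} are the first cases. Section \ref{one} shows that one derivative condition suffices for the sharp codes of the second level.

\section{Preliminaries}\label{prel}

\subsection{Divided differences}
We use the Hermite--Genocchi formula
\begin{equation}\label{HG}
g[t_0,\dots,t_j]=\frac1{j!}\,\E\, g^{(j)}(w_0t_0+\dots+w_jt_j),
\end{equation}
where $(w_0,\dots,w_j)$ is uniformly distributed on the standard simplex.

\subsection{The codes of generalized quadrangles}
A generalized quadrangle of order $(q,q^2)$ has $N=(q+1)(q^3+1)$ points, $q+1$ points on each line and $q^2+1$ lines through each point. The classical example is the elliptic quadric $Q^-(5,q)$. Let $B$ be the point--line incidence matrix. Then $BB^{\mathsf T}$ has the eigenvalue $(q+1)(q^2+1)$ on the constants, the eigenvalue $0$ on
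\[
V:=\Big\{f:\ \sum_{p\in L}f(p)=0\text{ for every line }L\Big\},\qquad \dim V=n:=q(q^2-q+1),
\]
and the eigenvalue $q^2+q$ on the orthogonal complement of these two spaces \cite{PT}. Let $P$ be the orthogonal projection onto $V$. The matrix $(N/n)P$ is the Gram matrix of a code $C_q=\{x_p\}\subset\Sp$ with inner products $-1/q$ and $1/q^2$. This code is a $3$-design \cite{CGS}, hence sharp. The map $x\mapsto(x\cdot x_p)_p$ is a linear bijection from $\mathbb R^n$ onto $V$, and the mean square of the image is $|x|^2/n$. Put
\[
\lambda_q:=\frac{q^2+1}{q^3+1},\qquad \omega:=(q+1)\lambda_q,\qquad
\kappa:=\frac{q^2+q}{q^2+1},\qquad \varepsilon:=\frac{\kappa}{q-\kappa}.
\]
Then $\omega>1$, and as $q\to\infty$ we have $\omega,\kappa\to1$ and $\varepsilon\to0$.

Given $f\in V$ and a function $\varphi$ of a real variable $t$, we write
\[
\av{\varphi}:=\frac{q+1}{N}\sum_p\varphi(f(p)),\qquad
\varphi_L:=\sum_{p\in L}\varphi(f(p)),\qquad S_L:=\sum_{p\in L}f(p)^2 .
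\]
With $\E_L$ denoting the average over all lines, $\E_L\varphi_L=\av\varphi$.

\begin{lemma}\label{spec}
For $f\in V$ we have $\av{t}=\av{t^3}=0$ and
\begin{equation}\label{mix}
\E_L\varphi_L^2\le\kappa\av{\varphi^2}+\av\varphi^2/\omega .
\end{equation}
If moreover $\av{1-t^2}=\omega$, then
\begin{equation}\label{star}
\E_LS_L=(q-\kappa)\omega,\qquad \E_L[S_L\varphi_L]=(q-\kappa)\av{(1+\varepsilon t^2)\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
The design property gives $\av t=0$ and $P(f^2)=0$, hence also $\av{t^3}=0$. We have $BB^{\mathsf T}=(q^2+q)(I-P)+(q^3+1)\mathbf 1\mathbf 1^{\mathsf T}/N$, and there are $N(q^2+1)/(q+1)$ lines. Therefore
\[
\E_L[\varphi_L\chi_L]=\kappa\,\frac{q+1}{N}\,(\varphi\circ f)^{\mathsf T}(I-P)(\chi\circ f)+\frac{\av\varphi\av\chi}{\omega}.
\]
The choice $\chi=\varphi$ gives \eqref{mix}. The choice $\chi=t^2$ gives \eqref{star}, because $\av{t^2}=q+1-\omega=(q-\kappa)\omega$.
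\end{proof}

\subsection{Hemisystems and relative hemisystems}\label{hemi}
For $0\le\lambda\le\lambda_q$ define
\[
a_\lambda:=\frac1{\sqrt{n(1-\lambda)}},\qquad
R_h(\lambda):=\lambda h(0)+(1-\lambda)\frac{h(a_\lambda)+h(-a_\lambda)}2 .
\]
These quadratures are exact on cubics, and $NR_h(0)$ is the first level bound for $C_q$.

For odd $q$, a \emph{hemisystem} is a set containing half the points of each line. It gives a $\pm1$ vector in $V$, so the first level is attained. Hemisystems exist in $Q^-(5,q)$ \cite{CP} and in the duals of all flock quadrangles of odd order \cite{BGR}.

For even $q$, let $Z$ be a set of $(q+1)(q^2+1)=\lambda_qN$ points meeting every line in $1$ or $q+1$ points; equivalently, $Z$ is a subquadrangle of order $(q,q)$ \cite[Chapter 2]{PT}. A \emph{relative hemisystem} is a set $H$, disjoint from such a $Z$, that contains $q/2$ points of every line not contained in $Z$. Penttila and Williford \cite{PW} introduced these sets, in the dual language, and constructed them in $Q^-(5,q)$ for every $q=2^j\ge4$. The function equal to $1$ on $H$, to $0$ on $Z$ and to $-1$ elsewhere lies in $V$. Hence there is a point $x_H\in\Sp$ whose inner products with $C_q$ are $0$ and $\pm a$, where
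\begin{equation}\label{xH}
a:=a_{\lambda_q}=\sqrt{\frac{q+1}{q^3(q-1)}},\qquad\text{and}\qquad U_h(x_H,C_q)=NR_h(\lambda_q).
\end{equation}

\section{Minima for the quadrangle codes: $q$ even}\label{even}

Throughout this section, $C_q$ is the code of an arbitrary generalized quadrangle of order $(q,q^2)$ with $q\ge4$ even.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$. Suppose that $h^{(4)}\ge0$, $h^{(6)}\ge0$, $h[-a,-a,0,a,a]>0$, and that
\begin{equation}\label{sigma}
\sigma:=\frac{a\,h[-a,-a,0,0,a,a]}{h[-a,-a,0,a,a]}\quad\text{satisfies}\quad|\sigma|\le\frac14 .
\end{equation}
Then, for all $x\in\Sp$,
\[
U_h(x,C_q)\ge\frac{q^4-q^2}{2}\big(h(a)+h(-a)\big)+(q+1)(q^2+1)h(0)=NR_h(\lambda_q),
\]
with equality if and only if $x=x_H$ for a relative hemisystem $H$. In particular, for $Q^-(5,q)$ the right-hand side equals $\mathcal Q_h(C_q)$.
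\end{theorem}

\begin{corollary}\label{examples}
After increasing $q_0$, the conclusion of Theorem \ref{main} holds for $-\log(2-2t)$, for $(2-2t)^{-s/2}$ with $0<s\le2\sqrt n$, and for $e^{bt}$ with $0<b\le\sqrt n$. If $h$ is any absolutely monotone potential other than a polynomial of degree at most three, it holds for all even $q\ge q_0(h)$.
\end{corollary}

The next theorem needs no restriction on $q$ or on the steepness of $h$.

\begin{theorem}\label{twosided}
Let $\lambda_*:=3/(5(q+1))$. If $h^{(4)}\ge0$, then $\mathcal Q_h(C_q)\ge NR_h(\lambda_*)$. Thus, for $Q^-(5,q)$,
\[
R_h(\lambda_*)\le\frac{\mathcal Q_h(C_q)}{N}\le R_h(\lambda_q),\qquad
a_{\lambda_*}\le\min_{x\in\Sp}\max_{y\in C_q}x\cdot y\le a_{\lambda_q}.
\]
\end{theorem}

So the covering inner product exceeds the Fazekas--Levenshtein bound $1/\sqrt n$ \cite{FL} by a factor between $1+(0.3-o(1))/q$ and $1+(0.5+o(1))/q$.

\subsection{Reduction to the Hermite remainder}
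Assume $h^{(4)}\ge0$ and fix $\lambda$. For $x\in\Sp$ put $f(p):=x\cdot x_p/a_\lambda$, so that $f\in V$ and $\av{1-t^2}=(q+1)\lambda$. Let $g(t):=h(a_\lambda t)$ and $\rho(t):=g[-1,-1,1,1,t]\ge0$. Then $g(t)-(1-t^2)^2\rho(t)$ is a cubic. Its mean over the values of $f$ equals its value under the quadrature with nodes $0,\pm1$ and weight $\lambda$ at $0$. Hence
\begin{equation}\label{reduce}
\frac{U_h(x,C_q)}N-R_h(\lambda)=\frac{\av{(1-t^2)^2\rho}}{q+1}-\lambda\rho(0).
\end{equation}
Both $(1+t)\rho(t)=g[-1,1,1,t]-g[-1,-1,1,1]$ and $(t-1)\rho(t)=g[-1,-1,1,t]-g[-1,-1,1,1]$ are nondecreasing. Therefore
\begin{equation}\label{mono}
(1+|t|)\rho(t)\ \text{ is a nondecreasing function of $|t|$ on each side of $0$.}
\end{equation}
We use the functions
\[
\psi(t):=\frac{t^3-t}2,\qquad \Gamma(t):=(1-|t|)^2(1+|t|),\qquad D(t):=\frac{(1-|t|)^2(2+|t|)}2 .
\]
With the convention $\sgn0=1$,
\begin{equation}\label{basic}
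\av\psi=0,\qquad |t-\sgn t-\psi(t)|=D(t)\le\Gamma(t)\le 2D(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{twosided}]
Let $e(t):=t-\sgn t$. On each line, $f$ sums to zero and $q+1$ is odd, so $e_L$ is an odd integer. We have $e^2\le\Gamma$, and $|\av e|\le\av\Gamma$ by \eqref{basic}. Thus \eqref{mix} gives $1\le\kappa\av\Gamma+\av\Gamma^2/\omega$. Since
\[
\frac35\kappa+\frac9{25\,\omega}=\frac{24q^2+6q+9}{25(q^2+1)}<1,
\]
it follows that $\av\Gamma>3/5$. By \eqref{mono}, $(1-t^2)^2\rho\ge\rho(0)\Gamma$, so \eqref{reduce} is nonnegative for $\lambda=\lambda_*$. The upper bounds come from \eqref{xH}. For the lower bound on the covering inner product, take $h=(t-b)_+^5$ with $b<a_{\lambda_*}$.
\end{proof}

\subsection{A parity inequality}
To reach the exact constant we must treat values of $f$ near $0$ separately. Let $J:=[-3/4,3/4]$, and put
\[
\varphi(t):=\begin{cases}\psi(t),&t\in J,\\ t-\sgn t,&t\notin J,\end{cases}\qquad y(t):=t-\varphi(t)\in[-1,1].
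\]
Thus $y=(3t-t^3)/2$ on $J$, and $y=\pm1$ off $J$. Consider the parabola
\[
\Pi(y):=1+\frac y6-\frac{7y^2}6=(1-y)\Big(1+\frac{7y}6\Big).
\]
Let $F$ be the least concave majorant of $\max(\Pi,0)$ on $[-1,1]$. Explicitly, $F(y)=b(1+y)$ for $y\le y_1$ and $F=\Pi$ for $y\ge y_1$, where
\[
y_1=\sqrt{2/7}-1<-0.45,\qquad b=\frac52-\frac{\sqrt{14}}3<1.26 .
\]
Finally, let $\zeta(t):=F(y(t))$. This function is nonnegative and vanishes off $J$.

\begin{lemma}\label{parity}
For every $f\in V$ and every line $L$, we have $\zeta_L+\frac16\varphi_L+\frac76\varphi_L^2\ge1$.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be the $2$-periodic function equal to $F(u-1)$ for $u\in[0,2]$. On $[0,2]$ it is concave and vanishes at both ends. For $u,u'\in[0,2]$ with $u+u'\le2$, concavity gives $\widetilde F(u+u')\le\widetilde F(u)+\widetilde F(u')$. The case $u+u'>2$ follows by the reflection $u\mapsto2-u$. So $\widetilde F$ is subadditive on $\mathbb R$.

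The numbers $1+y(f(p))$, $p\in L$, add up to $q+1-\varphi_L$. Since $q$ is even, $\zeta_L\ge\widetilde F(1-\varphi_L)$. If $|\varphi_L|\le1$, this equals $F(-\varphi_L)\ge\Pi(-\varphi_L)$. Otherwise $\Pi(-\varphi_L)\le0$. In both cases $\zeta_L\ge\Pi(-\varphi_L)$, as claimed.
\end{proof}

\subsection{The comparison functions}
Define
\[
c_\sigma(t):=\begin{cases}(1-t^2)^2(1+\sigma t),&|t|\le2,\\ \frac32\Gamma(t),&|t|>2,\end{cases}\qquad
r(t):=\operatorname{dist}(t,\{0,\pm1\})^2\,(1+|t|).
\]
Write $c_\sigma=c_0+\sigma w$ and $c:=c_{1/4}$. Let $D^\circ$ equal $0$ on $J$ and $D$ off $J$. Note that
\begin{equation}\label{crude}
r\le\Gamma\le2c,\qquad |w|\le4c,\qquad r=\Gamma\ \text{ off }J.
\end{equation}

\begin{lemma}\label{pointwise}
We have $D^\circ\le\frac59c$, and there is an absolute constant $\delta>0$ such that
\[
\zeta+\tfrac76\varphi^2+\tfrac56D^\circ\le c-\delta r\qquad\text{on }\mathbb R .
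\]
\end{lemma}

\begin{proof}
Put $v=|t|$ and $m(v)=(1+v)^2(1-v/4)$.

\emph{Case 1: $t\notin J$.} The function $m$ is concave on $[3/4,2]$ and exceeds $\frac9{10}(2+v)$ at both ends. For $v>2$, also $\frac32(1+v)\ge\frac9{10}(2+v)$. Hence $c\ge\frac95D$. Moreover $\zeta=0$ and $\varphi^2=2D/(2+v)\le\frac8{11}D$. The claim follows from $\frac76\cdot\frac8{11}+\frac56=\frac{37}{22}<\frac95$ and $r\le2D$.

\emph{Case 2: $t\in J$ and $y(t)\ge y_1$.} Expanding gives
\[
c-\Pi(y)-\tfrac76\psi^2=\tfrac1{12}\,t^2(1-t)^2(4+3t).
\]
On $J$ this is at least a positive multiple of $t^2$, and $r\le2t^2$.

\emph{Case 3: $t\in J$ and $y(t)<y_1$.} Here $t=-v$ with $0.3\le v\le0.75$, because $|y|\le3v/2$. Also $1+y=D$. Thus
\[
\frac{c-\zeta-\frac76\psi^2}{(1-v)^2}=m(v)-b\,\frac{2+v}2-\frac7{24}v^2(1+v)^2
\ge-0.26+1.12v+\frac5{24}v^2-\frac56v^3-\frac7{24}v^4 .
\]
The last polynomial is concave on $[0.3,0.75]$ and exceeds $0.06$ at both ends. Since $r\le2(1-v)^2$, the proof is complete.
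\end{proof}

\begin{proposition}\label{key}
Let $q$ be even and larger than an absolute constant. Let $f\in V$ satisfy $\av{1-t^2}=\omega$, and let $|\sigma|\le1/4$. Then $\av{c_\sigma}\ge\omega$, with equality if and only if all values of $f$ lie in $\{0,\pm1\}$.
\end{proposition}

\begin{proof}
If $\av r=0$, then $c_\sigma(f)=1-f^2$ and equality holds. Put $\sigma_q:=\frac14+\frac\varepsilon{12}$. It suffices to prove that
\begin{equation}\label{assume}
\av{c_{\sigma_q}}\le\omega
\end{equation}
implies $\av r=0$. Indeed, if $\av r>0$, applying this to $f$ and to $-f$ gives $\av{c_{\pm\sigma_q}}>\omega$, and $c_\sigma$ is affine in $\sigma$.

Assume \eqref{assume} and fix a small $\eta\in(0,1)$. Constants in $O(\cdot)$ are absolute unless marked. The symbol $o(1)$ refers to $q\to\infty$ with $\eta$ fixed, uniformly in $f$. By \eqref{crude},
\begin{equation}\label{apriori}
\av c\le1+o(1),\qquad \av r\le\av\Gamma\le3 .
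\end{equation}

\emph{Step 1: weighting the lines.} Lemma \ref{parity} is strict on the lines where $f$ vanishes, so we weight it by a truncation of $S_L$. Let $M:=(1+\eta)(q+1)$. Multiply the inequality of Lemma \ref{parity} by $\min(S_L,M)$ and use $\zeta\ge0$. This gives
\begin{equation}\label{weighted}
0\le S_L\Big(\zeta_L+\frac{\varphi_L}6-1\Big)+\frac76M\varphi_L^2+(S_L-M)_+\Big(1+\frac{|\varphi_L|}6\Big).
\end{equation}
Let $d(t):=(|t|-1)_+$ and $X:=(d^2)_L$. From $t^2\le1+\eta+2d^2/\eta$ we get $(S_L-M)_+\le2X/\eta$. So the last term of \eqref{weighted} is at most
\[
\frac{2X}\eta+\eta q\varphi_L^2+\frac{X^2}{36\eta^3q}.
\]
By \eqref{apriori}, $(d^3)_L\le\sum_p\Gamma(f(p))\le3(q^3+1)$. H\"older's inequality now gives $d_L=O(q^{5/3})$, and so $X^2\le d_L\,(d^3)_L=O(q^{5/3})(d^3)_L$. As $d^2,d^3\le r$, the last term of \eqref{weighted} is at most $\eta q\varphi_L^2+O_\eta(q^{2/3})\,r_L$. Average \eqref{weighted} over the lines, apply \eqref{star} and divide by $q-\kappa$. For large $q$ we obtain
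\begin{equation}\label{step1}
\omega\le\av{(1+\varepsilon t^2)(\zeta+\varphi/6)}+\big(\tfrac76+4\eta\big)\E_L\varphi_L^2+o(1)\av r .
\end{equation}

\emph{Step 2: the error terms.} The functions
\[
\varphi^2,\qquad t^2\zeta,\qquad D^\circ,\qquad t^2\varphi-\psi-w/2
\]
are all $O(r)$. On $J$ we have $t^2\le9r$, and the last two functions vanish identically. Off $J$ we have $\zeta=0$ and $r=\Gamma$, while $\varphi^2$, $|(t^2-1)\varphi|$, $|\varphi-\psi|$ and $|w|/6$ are at most $\Gamma$. Put $\mu:=\av\varphi$. Since $\av\psi=0$,
\begin{equation}\label{step2}
\av{(1+\varepsilon t^2)(\zeta+\varphi/6)}=\av\zeta+\frac\mu6+\frac\varepsilon{12}\av w+o(1)\av r .
\end{equation}

\emph{Step 3: the mean of $\varphi$.} By \eqref{basic}, Lemma \ref{pointwise} and \eqref{apriori},
\[
|\mu|=|\av{\varphi-\psi}|\le\av{D^\circ}\le\tfrac59+o(1).
\]
In particular $\mu^2=O(\av r)$. For large $q$ we also get
\begin{equation}\label{step3}
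\frac\mu6+\frac76\mu^2\le\Big(\frac{22}{27}+o(1)\Big)\av{D^\circ}\le\frac56\av{D^\circ}.
\end{equation}

By \eqref{mix}, $\E_L\varphi_L^2\le\kappa\av{\varphi^2}+\mu^2$. Substitute this bound, \eqref{step2} and \eqref{step3} into \eqref{step1}, and then use Lemma \ref{pointwise}:
\begin{align*}
\omega&\le\av{\zeta+\tfrac76\varphi^2+\tfrac56D^\circ}+\frac\varepsilon{12}\av w+\big(O(\eta)+o(1)\big)\av r\\
&\le\av{c_{\sigma_q}}-\big(\delta-O(\eta)-o(1)\big)\av r .
\end{align*}
Choose first $\eta$ small and then $q$ large, so that the coefficient of $\av r$ is positive. Then \eqref{assume} forces $\av r=0$.
\end{proof}

\subsection{The minimum points}

\begin{proof}[Proof of Theorem \ref{main}]
Use \eqref{reduce} with $\lambda=\lambda_q$. Then $\rho(0)>0$ and $\rho'(0)=\sigma\rho(0)$. Since $h^{(6)}\ge0$, the function $\rho$ is convex, so $\rho(t)\ge\rho(0)(1+\sigma t)$. In particular $\rho(\pm2)\ge\rho(0)/2$. By \eqref{mono}, $(1+|t|)\rho(t)\ge\frac32\rho(0)$ for $|t|>2$. Therefore $(1-t^2)^2\rho\ge\rho(0)c_\sigma$, and Proposition \ref{key} gives the bound.

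If equality holds, then $f$ takes only the values $0,\pm1$, and its zero set $Z$ has $\lambda_qN$ points. Each $S_L$ is even, so $S_L\le q$. On the other hand, \eqref{star} with $\varphi=t^2$ gives $\E_LS_L^2=q\,\E_LS_L$. Hence $S_L\in\{0,q\}$ for all $L$. This says that $Z$ meets each line in $1$ or $q+1$ points and that $\{f=1\}$ is a relative hemisystem. The converse is \eqref{xH}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In each case $h^{(4)}$ is absolutely monotone and positive on $(-1,1)$. For the last case, positivity follows from the analyticity of absolutely monotone functions. Suppose $h^{(5)}\le Kh^{(4)}$ on $[-a,a]$. Let $\xi$ be the random point in \eqref{HG} for the nodes $-a,-a,0,a,a$. Adding a node at $0$ multiplies $\xi$ by an independent factor in $[0,1]$. Since $\E\xi=0$ and $h^{(5)}$ is convex, this does not increase $\E h^{(5)}(\xi)$. Hence $0\le\sigma\le aK/5$.

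As $a\sqrt n\to1$, condition \eqref{sigma} holds for large $q$ whenever $K\le\frac65\sqrt n$. For the three listed potentials we may take $K=4/(1-a)$, $K=(s/2+4)/(1-a)$ and $K=b$, respectively. For a fixed $h$, the ratio $h^{(5)}/h^{(4)}$ is bounded near $0$.
\end{proof}

\begin{remark}
By \eqref{mono}, every absolutely monotone potential with $h^{(4)}\not\equiv0$ has $0\le\sigma\le1$. One would like to have Theorem \ref{main} in this whole range and for all $q=2^j\ge4$. That would make the points $x_H$ universal minima and determine the covering radius exactly. We have neither proved nor disproved it, and we have not computed $q_0$. Theorem \ref{main} does show that, for $Q^-(5,q)$ with $q\ge q_0$, no other point can be a universal minimum.
\end{remark}

\section{Polarization of $T$-designs: PULB of all levels}\label{levels}

In \cite{BDHSS} the second level quadrature is found by solving an explicit system of equations. We obtain all levels from a Perron eigenvector instead. For a related use of eigenvectors in linear programming bounds, see \cite{BN}.

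\begin{theorem}\label{all}
Let $1\le k\le m$ and $T:=\{1,\dots,2m\}\setminus\{2k\}$. There is a symmetric quadrature with nodes $-1<\beta_1<\dots<\beta_m<1$ and positive weights $\gamma_i$, exact on $\mathcal P_T$, with the following property. If $h^{(i)}\ge0$ for $2k\le i\le2m$, then every $T$-design $C\subset\Sp$ satisfies
\begin{equation}\label{allbound}
\mathcal Q_h(C)\ge|C|\sum_{i=1}^m\gamma_ih(\beta_i).
\end{equation}
If also $h(1)<\infty$, the sum equals the infimum of $\mathcal Q_h(C)/|C|$ over all $T$-designs.
\end{theorem}

The cases $m=k$ and $m=k+1$ are the two parts of Theorem \ref{known}.

\begin{proof}
Let $p_i$ be the orthonormal Gegenbauer polynomials with positive leading coefficients. Recall that $\int p_ip_jp_l\,d\mu_n\ge0$, with strict inequality when $i+j+l$ is even and $i,j,l$ satisfy the triangle inequalities \cite{G}. Let
\[
K_s:=\Big(\int p_ip_jp_{2k}\,d\mu_n\Big)_{0\le i,j\le s},
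\]
and let $\theta>0$ be the largest eigenvalue of $K_m$. Define $\mathcal L(f):=\int f\,(1-p_{2k}/\theta)\,d\mu_n$. Then $\mathcal L(f)=\int f\,d\mu_n$ on $\mathcal P_T$, and $\mathcal L(g^2)\ge0$ whenever $\deg g\le m$.

\emph{The spectral radius of $K_{m-1}$ is less than $\theta$.} Suppose not. By the Perron--Frobenius theorem there is a nonzero polynomial $g$, even or odd, of degree $s\le m-1$, with nonnegative Gegenbauer coefficients and $\mathcal L(g^2)=0$. Necessarily $s\ge k$. By the Cauchy--Schwarz inequality, $\mathcal L(gf)=0$ whenever $\deg f\le m$. Now $t^2g$ equals $Ap_{s+2}$, with $A>0$, plus a polynomial of degree at most $s$. This gives the contradiction
\[
0\le\mathcal L\big((tg)^2\big)=A\,\mathcal L(gp_{s+2})=-\frac A\theta\int g\,p_{s+2}\,p_{2k}\,d\mu_n<0 .
\]

\emph{The quadrature.} The form $\mathcal L(g^2)$ is thus positive definite for $\deg g\le m-1$. So $\mathcal L$ has monic orthogonal polynomials $Q_0,\dots,Q_m$, each even or odd, and $\mathcal L(Q_m^2)=0$. Write $Q_s$ as a positive multiple of $p_s+\sum_{i<s}z_ip_i$. Orthogonality says that $(I-K_{s-1}/\theta)z$ is a nonnegative vector, so $z\ge0$ by the Neumann series. Hence every $Q_s$ has nonnegative Gegenbauer coefficients.

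In particular $Q_m>0$ on $[1,\infty)$, so its zeros $\beta_i$, which are real and simple, lie in $(-1,1)$. The Gauss quadrature for $\mathcal L$ at these zeros has positive weights $\gamma_i$. It represents $\mathcal L$ up to degree $2m-1$ and also on $Q_m^2$, hence up to degree $2m$. It is therefore exact on $\mathcal P_T$.

\emph{The bound.} We follow the interpolation scheme of \cite{CK,BDHSS}. By Favard's theorem, $Q_0,\dots,Q_m$ are the first orthogonal polynomials of a positive measure. For such polynomials, \cite[Theorem 3.1]{CK} states that each product $\prod_{i\le s}(t-\beta_i)$ with $s<m$ is a positive combination of $Q_0,\dots,Q_s$. Consequently all Newton basis polynomials for the nodes $\beta_1,\beta_1,\dots,\beta_m,\beta_m$ have nonnegative Gegenbauer coefficients.

Let $H$ be the Hermite interpolant of $h$ at these nodes. Only Newton terms of degree at least $2k$ contribute to $\int Hp_{2k}\,d\mu_n$, and their divided differences are nonnegative. So this integral is nonnegative. Also $\int Q_m^2p_{2k}\,d\mu_n=\theta\int Q_m^2\,d\mu_n>0$. Hence $f:=H-A'Q_m^2\in\mathcal P_T$ for some $A'\ge0$. Since $h^{(2m)}\ge0$, we have $f\le H\le h$, with equality at the nodes. Now \eqref{design} gives \eqref{allbound}.

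\emph{Optimality.} Fix $x\in\Sp$. Let $\nu$ be the probability measure on $\Sp$ that is invariant under the stabilizer of $x$ and under which $x\cdot y$ has law $\sum\gamma_i\delta_{\beta_i}$. It annihilates all spherical harmonics with degree in $T$. Mixing in an arbitrarily small multiple of the uniform measure preserves this property and gives full support. By the theorem of Seymour and Zaslavsky \cite{SZ}, the means of finitely many continuous functions under such a measure equal their averages over some finite set. Apply this to a basis of these harmonics together with $y\mapsto h(x\cdot y)$. We obtain $T$-designs for which $U_h(x,C)/|C|$ is arbitrarily close to $\sum\gamma_ih(\beta_i)$.
\end{proof}

\section{One derivative suffices -- icosahedron, dodecahedron, $E_8$, and Leech lattice}\label{one}

These four codes are antipodal $T^k$-designs with $(n,k)=(3,3)$, $(3,3)$, $(8,4)$ and $(24,6)$, respectively. By \cite[Section 5]{BDHSS}, each admits a point whose inner products with the code are exactly the nodes of \eqref{second}.

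\begin{theorem}\label{oneder}
Let $(n,k)\in\{(3,3),(8,4),(24,6)\}$ and let $C\subset\Sp$ be an antipodal $T^k$-design. Then \eqref{second} holds under the single condition $h^{(2k)}\ge0$, and the four codes above attain it. If $h^{(2k)}>0$, their minimum points are exactly the points all of whose inner products with the code are nodes.
\end{theorem}

Let $X$ be the multiset $\{\beta_1^2,\dots,\beta_{k+1}^2\}$, and put
\[
g(z):=\frac{h(\sqrt z)+h(-\sqrt z)}2,\qquad g_0(z):=z^{k-1/2},\qquad
e:=\frac{(k+1)(2k+1)}{n+4k}-\sum_i\beta_i^2,\qquad e_0:=-\frac{g_0[X]}{g_0[X,0]} .
\]
The nodes are given in \cite[Table 3]{BDHSS}, and they lead to the following values.
\[
\begin{array}{c|c|c|c}
(n,k)&X&e&e_0\\ \hline
(3,3)&(1\pm2/\sqrt5)/3,\ \text{each twice}&8/15&2/3+1/\sqrt5\\
(8,4)&\{0,1,1,4,4\}/8&5/8&11/8\\
(24,6)&\{0,1,1,4,4,9,9\}/24&35/48&50677/32808
\end{array}
\]
To compute $e_0$, note that adding a node at $0$ lowers the exponent of a power by one. At the nodes $u^2,u^2,v^2,v^2$, the divided differences of $z^{5/2}$ and $z^{3/2}$ are $(u^2+3uv+v^2)/(2(u+v)^3)$ and $-1/(2(u+v)^3)$. At the nodes $1,1,4,4,9,9$, those of $z^{9/2}$ and $z^{7/2}$ are $50677/432000$ and $-1367/432000$. In every row, $0<e<e_0$.

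\begin{lemma}\label{compare}
If $h^{(2k)}\ge0$, then $g[X]\ge0$, and $g[X,z]\ge-g[X]/e_0$ for $z\in[0,1)\setminus X$. If $h^{(2k)}>0$, then $g[X]>0$.
\end{lemma}

\begin{proof}
Let $h_e$ be the even part of $h$. Then
\[
m(z):=\sqrt z\,g^{(k)}(z)=\frac1{2^{2k-1}(k-1)!}\int_0^{\sqrt z}h_e^{(2k)}(v)\Big(1-\frac{v^2}z\Big)^{k-1}dv .
\]
This is checked on monomials and extends by approximation. So $m$ is nonnegative and nondecreasing, and the assertions on the sign of $g[X]$ follow from \eqref{HG}.

Let $z_0:=\min X$. Let $\xi$ be the random point in \eqref{HG} for $X$, and let $w$ be the weight of one copy of $z_0$. Replacing that copy by $z$ turns $\xi$ into $\xi':=\xi+w(z-z_0)$. Thus
\[
k!\,g[X,z]=\frac{\E\big[m(\xi')\xi'^{-1/2}-m(\xi)\xi^{-1/2}\big]}{z-z_0}\ge\E\big[m(\xi)\,\xi^{-1/2}\,Y\big],
\]
where
\[
Y:=\frac{\big(1+(z-z_0)w/\xi\big)^{-1/2}-1}{z-z_0}.
\]
The inequality holds because $m(\xi')-m(\xi)$ is zero or has the sign of $z-z_0$. It is an equality for $g_0$, whose $m$ is constant. Note that $Y$ is a decreasing function of $w/\xi$.

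Let $\E^*$ denote expectation after reweighting by $\xi^{-1/2}$. We claim that $m(\xi)$ and $Y$ are nonnegatively correlated under $\E^*$.
\begin{itemize}
\item If $z_0=0$, then $\xi=(1-w)\xi_1$ with $w$ and $\xi_1$ independent, and they remain independent under $\E^*$. Both $m(\xi)$ and $Y$ are nonincreasing in $w$ and nondecreasing in $\xi_1$. Apply Chebyshev's covariance inequality in each variable.
\item If $k=3$, let $v$ be the total weight of the two larger nodes. Then $\xi$ is an increasing function of $v$, and $w=(1-v)u$ with $u$ independent of $v$, also under $\E^*$. For fixed $u$, both $m(\xi)$ and $Y$ are nondecreasing in $v$, and $m(\xi)$ does not depend on $u$. Apply Chebyshev's inequality in $v$.
\end{itemize}
It follows that $g[X,z]\ge g[X]\,\E^*Y=g[X]\,g_0[X,z]/g_0[X]$. Finally, $g_0^{(k+2)}>0$ on $(0,\infty)$, so $g_0[X,z]\ge g_0[X,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneder}]
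Let $H$ be the interpolant of $g$ at $X$. It has degree at most $k$, and its coefficient of $z^k$ is $g[X]$. Put
\[
W(z):=\prod_i(z-\beta_i^2),\qquad p:=H-\frac{g[X]}e\,W .
\]
Then $W(t^2)=\prod_i(t-\beta_i)^2\ge0$. The monic Gegenbauer polynomial of degree $2k+2$ begins $t^{2k+2}-\frac{(k+1)(2k+1)}{n+4k}t^{2k}$. By the choice of $e$, the polynomial $p(t^2)$ is a multiple of it plus a polynomial of degree at most $2k-2$. So $p(t^2)\in\mathcal P_{T^k}$. Lemma \ref{compare} and continuity give, on $[0,1]$,
\[
g(z)-p(z)=W(z)\Big(g[X,z]+\frac{g[X]}e\Big)\ge\Big(\frac1e-\frac1{e_0}\Big)g[X]\,W(z)\ge0 .
\]
Since $C$ is antipodal and the quadrature is symmetric and exact on $\mathcal P_{T^k}$,
\[
U_h(x,C)=\sum_{y\in C}g\big((x\cdot y)^2\big)\ge\sum_{y\in C}p\big((x\cdot y)^2\big)=|C|\sum_i\gamma_ih(\beta_i).
\]
Equality holds when every $x\cdot y$ is a node. If $g[X]>0$, it holds only then.
\end{proof}

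\begin{remark}
For the four codes, no derivative of order $j\ne2k$ can take the place of $h^{(2k)}$. The potential of $-t^{2k}$ is nonconstant and is \emph{maximized} at the points above. Its $j$-th derivative vanishes if $j>2k$. If $j<2k$, that derivative becomes nonnegative after adding a multiple of $t^j$, whose potential is constant.
\end{remark}

Combining Theorem \ref{oneder} with \cite[Theorem 3.1]{BDHSS} and Subsection \ref{hemi} gives a uniform statement.

\begin{corollary}
Let $C$ be a sharp code of strength $\tau$ from \cite[Table 2]{BDHSS}. In the last row of that table, assume that the quadrangle is $Q^-(5,q)$ with $q$ odd. Then a single point of the sphere minimizes $U_h(\cdot,C)$ for all potentials with $h^{(\tau+1)}\ge0$.
\end{corollary}

\end{document}
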